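\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Flexibility of semidiscrete surfaces]{Flexibility of semidiscrete surfaces via an initial value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Karpenkov's theorem that a weakly generic 2-ribbon surface has one degree of infinitesimal and finite flexibility. The isometry conditions are themselves an ordinary differential equation along the common curve of the ribbons, and flexing the surface amounts to changing its initial value. The proof also shows that on developable pieces the definition of an infinitesimal flexion needs one more condition. We then recover Karpenkov's results on 3-ribbon and $n$-ribbon surfaces, and show that his necessary condition of infinitesimal flexibility is sufficient.
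\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An {\it $n$-ribbon surface} is a sequence of curves
$$
f_0,\ldots,f_n:[a,b]\to\R^3 .
$$
The segments joining $f_i(t)$ to $f_{i+1}(t)$ sweep out $n$ ruled strips, the {\it ribbons}. We write $\Delta f_i=f_{i+1}-f_i$. The question is whether such a semidiscrete surface can be bent so that every ribbon keeps its metric and its rulings.

\vspace{2mm}

Bendings of a single ruled surface go back to F.~Minding~\cite{Min}. They depend on an arbitrary function. On the discrete side, flexible quadrilateral meshes were studied by A.~Kokotsakis~\cite{Kok}. For the relation between the flexibility of a mesh and that of its $3{\times}3$ submeshes see~\cite{SBH} and the correction in~\cite{INSS}.

The semidiscrete problem was treated by O.~Karpenkov~\cite{Kar}. His main theorem says that a weakly generic 2-ribbon surface has one degree of infinitesimal and finite flexibility \cite[Theorems~2.3 and~2.23]{Kar}. His proof is the only one we know that does not assume the ribbons to be developable. It derives a system of nine linear equations for an infinitesimal flexion, verifies by a long computation that the solutions preserve the metric, and then integrates the resulting vector field on a Banach space with the help of Lipschitz estimates.

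For developable ribbons there is a more direct approach, familiar from curved folding. One describes the common curve by its curvature and torsion, derives a differential equation for the inclination of the ribbons, and recovers the surface from the Frenet equations. The initial angle is then the parameter of the motion. See D.~Fuchs and S.~Tabachnikov~\cite{FT}, E.~Demaine et al.~\cite{DDHKT}, and K.~Mundilova~\cite{Mun1}, \cite[Section~2.2]{Mun2}. One-parameter bendings of a developable surface with a fixed curvilinear edge and fixed rulings were also established by M.~I.~Shtogrin~\cite{Sht}.

\vspace{2mm}

From curved folding we borrow the idea of integrating along the curve, and not in the time of the deformation. Our observation is that no equation has to be derived. Put $u=\dot f_1$, $v=\Delta f_0$, $w=\Delta f_1$. An isometric deformation preserves the scalar products of
$$
\dot u \ \hbox{ with } \ u,v,w;\qquad
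\dot v \ \hbox{ with } \ u,v,u{\times}v;\qquad
\dot w \ \hbox{ with } \ u,w,u{\times}w .
$$
Each of these three triples is a basis. So prescribing the nine products is already a differential equation for $u,v,w$, and the theorem follows by rotating $w(a)$ about $u(a)$. We need no Frenet frame, no assumption on curvature or developability, and no differential equations in Banach spaces.

One point in the statement needs care. The proof in~\cite{Kar} uses that an infinitesimal flexion preserves the determinants $\det(\dot f_i,\Delta f_i,\dot f_{i+1})$. We call such flexions {\it proper}. This property follows from the definition in~\cite{Kar} unless a ribbon has a developable piece, and in that case the theorem, read literally, is false (Example~\ref{book}). We prove the theorem for all weakly generic surfaces with flexions understood to be proper. We also prove the literal version in every case where it is true. The existence and uniqueness of the finite deformation need no qualification.

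\vspace{2mm}

{\bf Organization of the paper.}
Section~1 fixes the definitions. Section~2 contains the whole proof of the main theorem. Its only outside ingredient is the basic theory of initial value problems in $\R^N$. The other two sections are complements. In Section~3 we prove the infinitesimal flexibility condition for 3-ribbon surfaces together with its converse, and in Section~4 we treat $n$-ribbon surfaces.

\section{Notions and definitions}

The definitions below are those of~\cite{Kar}, except for the word ``proper''. A dot denotes the derivative in $t$, and $\lambda$ is the parameter of deformations.

\subsection{Generic surfaces}
Let $n\ge 2$. We work in the space $C^{1,2,\ldots,2,1}$ of $n$-ribbon surfaces whose boundary curves $f_0,f_n$ are $C^1$ and whose interior curves are $C^2$. To remove Euclidean motions we pass to the linear subspace $C_0^{1,2,\ldots,2,1}$ of surfaces with {\it fixed initial position}:
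$$
f_1(a)=0,\qquad \dot f_1(a)\in\R e_1,\qquad \Delta f_0(a)\in\R e_1+\R e_2 .
$$

\begin{definition}
A surface is {\it weakly generic} if $\det(\dot f_i,\Delta f_{i-1},\Delta f_i)$ has no zeros on $[a,b]$ for $1\le i\le n-1$. It is {\it strongly generic} if, for the same $i$, the functions $\det(\dot f_i,\ddot f_i,\Delta f_{i-1})$ and $\det(\dot f_i,\ddot f_i,\Delta f_i)$ have no zeros either.
\end{definition}

\subsection{Deformations and flexions}
The {\it metric functions} of $f$ are the entries of the Gram matrices of the triples
$$
\dot f_i,\ \Delta f_i,\ \dot f_{i+1}\qquad (0\le i\le n-1).
$$
They carry the same information as the first fundamental forms of the ribbons. Put
$$
\tau_i=\det(\dot f_i,\Delta f_i,\dot f_{i+1}).
$$
Then $\tau_i^2$ is the determinant of the $i$-th Gram matrix. The $i$-th ribbon is developable over an interval if $\tau_i$ vanishes on it.

A {\it deformation} of $f$ is a $C^1$ curve $\{f^\lambda\}$ in the space of surfaces with $f^0=f$. It {\it preserves} a quantity if this quantity does not depend on $\lambda$. A {\it tangent vector} $\D f$ is an element of the same space. We write $\D$ for the derivative at $f$ in its direction, and say that $\D f$ {\it preserves} a quantity $Q$ if $\D Q=0$.

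\begin{definition}
A deformation is {\it isometric} if it preserves the metric functions. A tangent vector is an {\it infinitesimal flexion} if it preserves the metric functions. An infinitesimal flexion is {\it proper} if it also preserves all $\tau_i$.
\end{definition}

\begin{remark}\label{sign}
An isometric deformation preserves $\tau_i$, because a continuous function of $\lambda$ with constant square is constant. Its velocity is therefore a proper flexion. For a general infinitesimal flexion we only know that $\tau_i\,\D\tau_i=0$.
\end{remark}

\begin{example}\label{book}
The surface
$$
f_0=(t,1,0),\qquad f_1=(t,0,0),\qquad f_2=(t,0,1),\qquad t\in[0,1],
$$
is weakly generic. For every $C^1$ function $\psi$ with $\psi(0)=0$, the tangent vector $\D f_0=(0,0,\psi)$, $\D f_1=\D f_2=0$ is an infinitesimal flexion with fixed initial position. Indeed, it moves the first ribbon orthogonally to its own plane and leaves the second one at rest. So the infinitesimal flexions form a space of infinite dimension, contrary to the literal statement of \cite[Theorem~2.3]{Kar}. Here $\D\tau_0=\dot\psi$, whereas $\D\tau_0=0$ is used in the proof of \cite[Proposition~2.7]{Kar}.
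\end{example}

\subsection{Degrees of flexibility}
From now on deformations and flexions have fixed initial position, unless stated otherwise. The number of {\it degrees of infinitesimal flexibility} is the dimension of the space of proper infinitesimal flexions.

\begin{definition}
An isometric deformation is {\it normalized} if for all $\lambda$
$$
\frac{\partial}{\partial\lambda}\Delta f_1^\lambda(a)=\dot f_1^\lambda(a)\times\Delta f_1^\lambda(a).
$$
A surface has {\it one degree of finite flexibility} if it has one degree of infinitesimal flexibility and, for all small $\varepsilon>0$, exactly one normalized isometric deformation defined on $[-\varepsilon,\varepsilon]$.
\end{definition}

\section{Flexibility of 2-ribbon surfaces}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $f\in C_0^{1,2,1}$ be a weakly generic 2-ribbon surface.

$($i$)$ The surface $f$ has one degree of infinitesimal flexibility.

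$($ii$)$ If neither $\tau_0$ nor $\tau_1$ vanishes on an interval, then every infinitesimal flexion of $f$ is proper. Otherwise the space of all infinitesimal flexions has infinite dimension.

$($iii$)$ The surface $f$ has one degree of finite flexibility.
\end{theorem}

\subsection{Basic relations}
We encode a surface by its {\it frame}
$$
X=(u,v,w)=(\dot f_1,\Delta f_0,\Delta f_1).
$$
The map $f\mapsto X$ is a linear isomorphism from the surfaces in $C^{1,2,1}$ with $f_1(a)=0$ onto $C^1([a,b],\R^9)$. Consider the nine functions
\begin{equation}\label{table}
\begin{array}{lll}
\ip{\dot u}{u},\quad & \ip{\dot u}{v},\quad & \ip{\dot u}{w},\\[1mm]
\ip{\dot v}{u}, & \ip{\dot v}{v}, & \ip{\dot v}{u\times v}=\tau_0,\\[1mm]
\ip{\dot w}{u}, & \ip{\dot w}{w}, & \ip{\dot w}{u\times w}=\tau_1.
\end{array}
\end{equation}
They are the components of $L(X)\dot X$, where $L(X)$ is a block diagonal $9{\times}9$ matrix. Its three blocks have the rows $u,v,w$, the rows $u,v,u{\times}v$, and the rows $u,w,u{\times}w$. Hence $L$ is a polynomial map, and it is invertible on the open set
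$$
\Omega=\{(u,v,w)\in\R^9 : \det(u,v,w)\ne0\}.
$$
Weak genericity means that $X(t)\in\Omega$ for all $t$.

\begin{lemma}\label{key}
Let $f$ be weakly generic; its initial position need not be fixed. A deformation of $f$, or a tangent vector at $f$, preserves the metric functions if and only if it preserves

$($a$)$ the values of $|u|^2$, $|v|^2$, $|w|^2$, $\ip uv$, $\ip uw$ at $t=a$;

$($b$)$ the seven functions in~\eqref{table} other than $\tau_0$ and $\tau_1$;

$($c$)$ the functions $\tau_0^2$ and $\tau_1^2$.
\end{lemma}

\begin{proof}
Since $\dot f_0=u-\dot v$ and $\dot f_2=u+\dot w$, we may replace the metric functions by the entries of the Gram matrices of $u,v,\dot v$ and of $u,w,\dot w$. These entries are
$$
|u|^2,\ |v|^2,\ |w|^2,\ \ip uv,\ \ip uw;\qquad
\ip{\dot v}{u},\ \ip{\dot v}{v},\ \ip{\dot w}{u},\ \ip{\dot w}{w};\qquad
|\dot v|^2,\ |\dot w|^2 .
$$
The first five have the derivatives
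$$
2\ip{\dot u}{u},\quad 2\ip{\dot v}{v},\quad 2\ip{\dot w}{w},\quad
\ip{\dot u}{v}+\ip{\dot v}{u},\quad \ip{\dot u}{w}+\ip{\dot w}{u}.
$$
A function is preserved exactly when its derivative and its value at $a$ are. So the first nine entries are preserved if and only if (a) and (b) are.

Suppose that this is the case. Expanding the Gram determinant gives
$$
\tau_0^2=|u\times v|^2\,|\dot v|^2+Q,
$$
where $|u\times v|^2$ and $Q$ are polynomials in the first nine entries. As $u\times v\ne0$, the function $|\dot v|^2$ is preserved if and only if $\tau_0^2$ is. The same holds for $|\dot w|^2$ and $\tau_1^2$.
\end{proof}

\subsection{Infinitesimal flexibility}\label{infsub}
{\it Proof of Theorem~\ref{main}$($i$)$ and $($ii$)$.}
Let $Y=\D X$ be the frame of a tangent vector. The derivative of the nine functions~\eqref{table} in this direction is
$$
q=L(X)\dot Y+\big(dL_X(Y)\big)\dot X .
$$
This is a linear differential equation for $Y$ with continuous coefficients and invertible leading coefficient. Hence $Y(a)\in\R^9$ and the continuous function $q$ can be chosen freely, and they determine $Y$.

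We now read off the conditions of Lemma~\ref{key}. At $t=a$, the fixed initial position says that $\D u$ is parallel to $u$ and that $\D v$ lies in the plane of $u$ and $v$. Then (a) gives in turn $\D u=0$, $\D v=0$, and $\D w\perp u,w$. So these conditions together amount to
$$
Y(a)=\big(0,\,0,\,\alpha\, u(a)\times w(a)\big),\qquad \alpha\in\R .
$$
Condition (b) says that seven components of $q$ vanish. Condition (c) says that the other two, $q_0=\D\tau_0$ and $q_1=\D\tau_1$, satisfy $\tau_iq_i=0$. Therefore $\D f\mapsto(\alpha,q_0,q_1)$ is an isomorphism from the space of infinitesimal flexions onto
$$
\R\oplus Z_0\oplus Z_1,\qquad Z_i=\{h\in C^0[a,b] : \tau_i h=0\}.
$$
The proper flexions form the summand $\R$. The space $Z_i$ has infinite dimension if $\tau_i$ vanishes on an interval, and is zero otherwise. \qed

\subsection{Finite flexibility}
We use the following standard fact \cite[Chapter~V]{Har}. Let $F(t,Y)$ and $\partial F/\partial Y$ be continuous on $[a,b]\times\Omega$, and let $X$ solve $\dot Y=F(t,Y)$ on $[a,b]$. Then solutions of this equation are locally unique, and for every initial value close to $X(a)$ the solution exists on all of $[a,b]$. It has a derivative with respect to the initial value, continuous in $t$ and in that value. By the equation the same is true of $\dot Y$. So the solution is a $C^1$ function of its initial value, with values in $C^1([a,b],\R^9)$.

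\vspace{2mm}

{\noindent\it Proof of Theorem~\ref{main}$($iii$)$.}
Put $p=L(X)\dot X$, a continuous function of $t$. Let $R^\lambda$ be the rotation about $u(a)$ through the angle $\lambda|u(a)|$. Consider the initial value problem
\begin{equation}\label{ivp}
L(Y)\dot Y=p(t),\qquad Y(a)=\big(u(a),\,v(a),\,R^\lambda w(a)\big).
\end{equation}
On $\Omega$ the equation reads $\dot Y=L(Y)^{-1}p(t)$, and for $\lambda=0$ it has the solution $X$. So for small $|\lambda|$ the problem has a solution $X^\lambda:[a,b]\to\Omega$, which is $C^1$ in $\lambda$. It has no other solution in $C^1([a,b],\R^9)$: the set where another solution agrees with $X^\lambda$ contains $a$, is closed, and is open by local uniqueness in $\Omega$.

{\it Existence.} Let $f^\lambda$ be the surface with frame $X^\lambda$ and $f_1^\lambda(a)=0$. By the initial condition, this deformation has fixed initial position and preserves (a). By the equation, it preserves (b) and (c). So it is isometric by Lemma~\ref{key}. It is normalized because $\frac{\partial}{\partial\lambda}R^\lambda w(a)=u(a)\times R^\lambda w(a)$.

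{\it Uniqueness.} Take any isometric deformation. By Lemma~\ref{key} and Remark~\ref{sign} it preserves all nine functions~\eqref{table}, so its frames satisfy the equation in~\eqref{ivp}. The fixed initial position and (a) leave finitely many possibilities for $u(a)$ and $v(a)$, so by continuity these vectors do not move. If the deformation is normalized, then $w(a)$ rotates with angular velocity $u(a)$. Thus its frames solve~\eqref{ivp} and coincide with $X^\lambda$. \qed

\begin{remark}\label{all}
Without normalization, (a) still confines $w(a)$ to the circle $\{R^\theta w(a)\}$. So near $\lambda=0$ every isometric deformation of $f$ has the form $f^{\theta(\lambda)}$ with a $C^1$ function $\theta$, $\theta(0)=0$. By Theorem~\ref{main}(i), the proper flexions are exactly the velocities of these deformations.
\end{remark}

\section{Infinitesimal flexibility of 3-ribbon surfaces}

We call a surface {\it infinitesimally flexible} if it has a nonzero proper infinitesimal flexion. To decide when this happens we use the rotation field, a classical tool in the theory of infinitesimal bendings (see \cite[Chapter~12]{Spi}).

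\subsection{Rotation fields}
For $1\le i\le n-1$ put $D_i=\det(\dot f_i,\Delta f_{i-1},\Delta f_i)$ and
$$
A_i=\frac{\det(\dot f_i,\ddot f_i,\Delta f_{i-1})}{D_i^2},\qquad
B_i=\frac{\det(\dot f_i,\ddot f_i,\Delta f_{i})}{D_i^2},
$$
$$
H_i=\frac{\det(\dot f_i,\Delta\dot f_{i-1},\Delta f_i)+\det(\dot f_i,\Delta f_{i-1},\Delta\dot f_i)}{D_i}.
$$
The relations~\eqref{phi} below are the continuous and discrete shifts of \cite[Section~3.1]{Kar}. We give a short derivation, which also shows that there are no other constraints.

\begin{proposition}\label{rot}
Let $f$ be a weakly generic $n$-ribbon surface. The functions $\phi_i=\D\ip{\Delta f_{i-1}}{\Delta f_i}$ define an isomorphism from the space of proper infinitesimal flexions onto the space of solutions of
\begin{equation}\label{phi}
\dot\phi_i=H_i\phi_i\quad(1\le i\le n-1),\qquad
A_i\phi_i=B_{i+1}\phi_{i+1}\quad(1\le i\le n-2).
\end{equation}
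\end{proposition}

\begin{proof}
Let $\D f$ be a proper flexion. For the $i$-th ribbon choose an interior index $j\in\{i,i+1\}$. The vectors $\dot f_j$ and $\Delta f_i$ are independent and $C^1$, and their Gram matrix is preserved. So there is a unique $C^1$ field $\omega_i$ with
$$
\D\dot f_j=\omega_i\times\dot f_j,\qquad \D\Delta f_i=\omega_i\times\Delta f_i .
$$
The scalar products of $\Delta\dot f_i$ with the basis $\dot f_j$, $\Delta f_i$, $\dot f_j\times\Delta f_i$ are preserved, the last one being $\tau_i$. Hence $\D\Delta\dot f_i=\omega_i\times\Delta\dot f_i$. It follows that $\omega_i$ rotates both $\dot f_i$ and $\dot f_{i+1}$, and that $\dot\omega_i\times\Delta f_i=0$. As in Subsection~\ref{infsub}, the vectors $\dot f_1(a)$ and $\Delta f_0(a)$ are at rest. Thus
\begin{equation}\label{omega}
\dot\omega_i=r_i\Delta f_i,\qquad \omega_{i-1}-\omega_i=s_i\dot f_i,\qquad \omega_0(a)=0
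\end{equation}
with continuous $r_i$ and $C^1$ functions $s_i$. Moreover,
$$
\phi_i=\det(\omega_{i-1}-\omega_i,\Delta f_{i-1},\Delta f_i)=s_iD_i .
$$

Conversely, given $C^1$ fields satisfying~\eqref{omega}, define $\D f$ by $\D f_1(a)=0$, $\D\dot f_1=\omega_0\times\dot f_1$, and $\D\Delta f_i=\omega_i\times\Delta f_i$. Then $\D\Delta\dot f_i=\omega_i\times\Delta\dot f_i$. By induction on $i$, the field $\omega_i$ rotates the whole triple $\dot f_i,\Delta f_i,\dot f_{i+1}$. So $\D f$ lies in $C_0^{1,2,\ldots,2,1}$ and is a proper flexion.

The functions $r_i,s_i$ determine the fields in~\eqref{omega}, and such fields exist if and only if
$$
\dot s_i\dot f_i+s_i\ddot f_i=r_{i-1}\Delta f_{i-1}-r_i\Delta f_i\qquad(1\le i\le n-1).
$$
Take the scalar products with the basis $\Delta f_{i-1}\times\Delta f_i$, $\dot f_i\times\Delta f_i$, $\dot f_i\times\Delta f_{i-1}$, and use $\dot D_i=\det(\ddot f_i,\Delta f_{i-1},\Delta f_i)+H_iD_i$. We obtain the equivalent equations
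$$
\dot\phi_i=H_i\phi_i,\qquad r_{i-1}=B_i\phi_i,\qquad r_i=A_i\phi_i .
$$
Eliminating the $r_i$ leaves~\eqref{phi}.
\end{proof}

\subsection{The flexibility condition}
The necessity in the next theorem is \cite[Theorem~3.7]{Kar}. The sufficiency answers the infinitesimal part of \cite[Problem~1]{Kar} for strongly generic surfaces. We do not address the finite part of that problem.

\begin{theorem}\label{three}
A strongly generic 3-ribbon surface is infinitesimally flexible if and only if the function $\Lambda=A_1/B_2$ is $C^1$ and satisfies
$$
\dot\Lambda=(H_2-H_1)\Lambda .
$$
\end{theorem}

\begin{proof}
In a nonzero solution of~\eqref{phi}, the function $\phi_1$ is a nonzero multiple of $\exp\int_a^tH_1$, and $\phi_2=\Lambda\phi_1$. The remaining equation $\dot\phi_2=H_2\phi_2$ is the stated condition.
\end{proof}

\section{Flexibility of $n$-ribbon surfaces}

We call a surface {\it finitely flexible} if it has an isometric deformation with nonzero velocity at $\lambda=0$. A subsurface consists of consecutive ribbons and is brought to the fixed initial position by a Euclidean motion. The following theorem combines \cite[Theorems~4.4, 4.10 and~4.11]{Kar}, and the gluing step in its proof follows that paper.

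\begin{theorem}
Let $f$ be a strongly generic $n$-ribbon surface, $n\ge3$.

$($i$)$ The surface is infinitesimally flexible if and only if all its 3-ribbon subsurfaces are. It then has one degree of infinitesimal flexibility.

$($ii$)$ The surface is finitely flexible if and only if all its 3-ribbon subsurfaces are. It then has one degree of finite flexibility.
\end{theorem}

\begin{proof}
(i) The functions $A_i$ and $B_i$ have no zeros. So in~\eqref{phi} the number $\phi_1(a)$ determines all $\phi_i$, and if it is nonzero then no $\phi_i$ has a zero. As in Theorem~\ref{three}, such a solution exists if and only if every $\Lambda_i=A_i/B_{i+1}$ is $C^1$ and satisfies $\dot\Lambda_i=(H_{i+1}-H_i)\Lambda_i$. These are the conditions for the 3-ribbon subsurfaces.

(ii) Put $\Phi_i=\ip{\Delta f_{i-1}(a)}{\Delta f_i(a)}$. By the proof of (i), if an isometric deformation has nonzero velocity at $\lambda=0$, then so does every $\Phi_i$. Hence all subsurfaces of a finitely flexible surface with at least two ribbons are finitely flexible, and any $\Phi_i$ can serve as a local parameter of the deformation.

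For the converse we use induction on $n$, the case $n=3$ being trivial. Deform the surfaces $(f_0,\ldots,f_{n-1})$ and $(f_{n-3},\ldots,f_n)$, using $\Phi_{n-2}$ as the parameter for both. Apply Remark~\ref{all} to their common part $(f_{n-3},f_{n-2},f_{n-1})$. There $\Phi_{n-2}$ determines $\theta$ locally, since its derivative in $\theta$ at $0$ is $-D_{n-2}(a)\ne0$. So the two deformations agree on the common part up to a Euclidean motion that is $C^1$ in the parameter. After this motion they glue to a deformation of $f$.

Finally, let $f$ be finitely flexible. Taking as the parameter the function $\theta$ of the subsurface $(f_0,f_1,f_2)$ makes the deformation normalized. By Theorem~\ref{main}, any two normalized deformations agree on $f_0,f_1,f_2$. Suppose that they agree on $f_i$, where $2\le i\le n-1$. By Lemma~\ref{key} for $(f_{i-1},f_i,f_{i+1})$, the vector $\Delta f_i$ has the same length in both, and the same scalar products with $\dot f_i$ and $\ddot f_i$. By strong genericity, for small $\lambda$ the vectors $\dot f_i,\ddot f_i$ span a plane and $\Delta f_i$ lies on the same side of it in both deformations. So they agree on $f_{i+1}$, and by induction they coincide for small $\lambda$.
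\end{proof}

\end{document}
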